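\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title{On the values of the Fibonacci partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(n)$ be the number of partitions of $n$ into distinct Fibonacci numbers, and let $m_F(k)$ be the least solution of $F(n)=k$. We prove that $k^{2.083}<m_F(k)<k^{2.228}$ for all $k\le X$ with $O(X^{1-c})$ exceptions. For each $\theta\ge2.228$ and almost all $k$, we find the exact exponent of the number of solutions $n\le k^\theta$.

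We prove that the most frequent value of $F$ on $[1,N]$ is taken $N\exp(-(\log N)^{\sigma+o(1)})$ times, and we identify the constant $\sigma\approx0.6$.

In addition, for almost all $k$ the least sum of partial quotients of a reduced fraction with denominator $k$ lies between $2.164\log k$ and $2.315\log k$. Up to constant factors, row $n$ of Stern's diatomic array has between $1.54^n$ and $1.5873^n$ distinct entries.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1=1$, $f_2=2$, $f_3=3$, $f_4=5,\dots$ be the Fibonacci numbers, let $\phi=(1+\sqrt5)/2$, and let $F(n)$ count the ways to write $n$ as a sum of distinct $f_i$. Weinstein \cite{W} parametrized all solutions of $F(n)=k$ by sequences of rational numbers. He also proved $F(n)\le\sqrt{n+1}$, so the least solution satisfies $m_F(k)\ge k^2-1$. The main problem left open there is to understand $m_F(k)$. In this article we study where the solutions begin, how fast their number then grows, and how large this number can be.

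The answers are expressed through one convex function. A \emph{word} is an element $\gamma$ of the monoid freely generated by
\[
\sL=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \sR=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Write $|\gamma|$ for its length and $\|\gamma\|$ for the sum of its entries. For $\tau\in\R$ and $\theta>2$ put
\[
P(\tau)=\lim_{n\to\infty}\frac1n\log\sum_{|\gamma|=n}\|\gamma\|^\tau,\qquad
D(\theta)=\inf_{\tau\in\R}\Big(\frac{\theta P(\tau)}{2\log\phi}-\tau-1\Big),
\]
\[
\theta_0=\inf\{\theta>2\mid D(\theta)\ge0\},\qquad
\theta_1=\inf\{\theta>2\mid D(\theta)>\tfrac12\}.
\]
We say that a statement holds for \emph{almost all} $k$ if it has $O(X^{1-c})$ exceptions $k\le X$, where $c>0$ may depend on the parameters of the statement. Such a statement also holds for all primes outside a set of relative density zero.

\begin{theorem}\label{A}
We have $2.083<\theta_0\le\theta_1<2.228$. For each $\eps>0$ and almost all $k$,
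\[
k^{\theta_0-\eps}\le m_F(k)\le k^{\theta_1+\eps}.
\]
\end{theorem}

Let $A(k,x)$ be the number of solutions $n\le x$ of $F(n)=k$.

\begin{theorem}\label{B}
Let $\theta>\theta_1$ and $\eps>0$. For almost all $k$,
\[
k^{D(\theta)-\eps}\le A(k,k^\theta)\le k^{D(\theta)+\eps}.
\]
\end{theorem}

For fixed $k$, the stabilization theorem of \cite{W} gives $A(k,N)\asymp\log N$. When $k$ may vary, far larger multiplicities occur.

\begin{theorem}\label{C}
Define $\tau_*$ by $P(\tau_*)=2\log\phi$, and put $\sigma=1/(1+\tau_*)$. Then $0.596<\sigma<0.601$ and
\[
\max_kA(k,N)=N\exp\big(-(\log N)^{\sigma+o(1)}\big).
\]
Moreover, for each $\eps>0$ there is a set of at most $\exp((\log N)^{\sigma+\eps})$ integers which contains $F(n)$ for all but $o(N)$ of the $n\le N$.
\end{theorem}

Let $\Sigma(k)$ be the least sum of partial quotients of a reduced fraction $l/k\in(0,1)$. Recall that row $0$ of Stern's diatomic array is $1,1$, and each further row is obtained by inserting the sum between every two neighbours.

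\begin{corollary}\label{cor}
{\rm(a)} The number $V(N)$ of distinct values of $F$ on $[1,N]$ satisfies $N^{0.448}\ll V(N)\ll N^{0.481}$.

{\rm(b)} For almost all $k$ we have $2.164\log k<\Sigma(k)<2.315\log k$.

{\rm(c)} Row $n$ of Stern's array contains all but an exponentially small proportion of the integers up to $1.54^n$, and it has $O(1.5873^n)$ distinct entries.
\end{corollary}

The exponents in Theorems \ref{B} and \ref{C} are exact. In Theorem \ref{A} a gap remains, and we expect that $\theta_0$ is the truth (Conjecture \ref{conj}). We do not settle the questions of \cite{W} on $F$-primitive numbers.

Section \ref{Words} translates the parametrization of \cite{W} into the language of words. Section \ref{Press} contains the estimates of $P$; all the numerical work can be checked by hand. Section \ref{Up} bounds $A(k,x)$ from above.

The main difficulty is to produce short words of a prescribed norm. We do this in Section \ref{Min} by the circle method. The words are assembled from long blocks about which we know only their size and number, together with one short block that equidistributes the product. The short block is constructed in Section \ref{Mix}, and the mean square estimate is proved in Section \ref{Mean}. Section \ref{Mode} deduces Theorem \ref{C}.

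\emph{History.} The link between $F$ and Stern's array appears in \cite{BJ}. The moments of $F$ are studied in \cite{CS,CJ,Sa}. The function $P$ is, up to normalization, the Stern--Brocot pressure of \cite{KS}, and its values at positive integers come from recurrences studied by Stanley \cite{St}.

Moser conjectured that $\Sigma(k)\ll\log k$. Bourgain and Kontorovich \cite{BK} proved Zaremba's stronger conjecture for a set of density one. Their method was refined in \cite{FK,Hu,K1,K2}, and a power saving for the exceptional set was obtained in \cite{MOW}. The recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} prove Zaremba's conjecture with a very large constant. Together with \cite{W} they give $m_F(k)\le k^C$ for every $k$, with a very large $C$; we do not use them. Even a bound of $4$ on the partial quotients does not by itself give an exponent below $2.7$, as the quotients $1,4,1,4,\dots$ show.

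Chan and Pak \cite{CP} deduced from \cite{BK} the first assertion of Corollary \ref{cor}(c) with an unspecified base, in the language of linear extensions of posets. Sloane \cite[A293160]{OEIS} asked for bounds on the number of distinct entries in Stern's rows and observed an empirical rate near $2^{2n/3}$. Since $2^{2/3}>1.5874$, the true rate is strictly smaller.

Our use of the circle method follows \cite{BK}, and the first two steps in the proof of Proposition \ref{L2} are of the kind used in \cite{FK,K1}. Lemma \ref{drift} adapts the recurrence argument of Eskin and Margulis \cite{EM}. Section \ref{Mix} is a simple case of ideas from \cite{Do,BGS,MOW}, which we prove directly because we need all moduli.

\smallskip\noindent\textbf{Notation:}

$\one=(1,1)^T$ and $e(x)=e^{2\pi ix}$.

$\|v\|$ and $|v|$ are the $\ell^1$ norm and the Euclidean norm of a vector $v$.

$\Pr$ and $\E$ denote probability and expectation.

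$c_r(j)$ is the Ramanujan sum, $\mu$ the M\"obius function, and $\varphi$ Euler's function.

$c$ and $C$ are positive constants that may change from line to line.

\section{Solutions of the equation $F(n)=k$ as sequences of words}\label{Words}

By the subtractive Euclidean algorithm, $\gamma\mapsto\gamma\one$ is a bijection from words to primitive positive integer vectors. Writing $\gamma\one=(l,k-l)^T$, we identify words with reduced fractions $l/k\in(0,1)$. Then $k=\|\gamma\|$, and the sum of the partial quotients of $l/k$ is $|\gamma|+2$. The entries of row $n$ of Stern's array are $1$ and the numbers $\|\gamma\|$ with $|\gamma|<n$. Put
\[
z(\gamma)=2|\gamma|+3.
\]
By induction, $\|\gamma\|\le f_{|\gamma|+2}\le\phi^{z(\gamma)/2}$.

\begin{lemma}[Weinstein]\label{dict}
For $k\ge2$, the solutions of $F(n)=k$ split into classes indexed by the sequences of words $(\gamma_1,\dots,\gamma_r)$ with $\prod\|\gamma_j\|=k$. If $z=\sum z(\gamma_j)$, the class consists of one number in $[f_z,f_{z+1})$ and two numbers in $[f_i,f_{i+1})$ for each $i>z$.
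\end{lemma}

\begin{proof}
We use \cite[Section 3]{W}. Expand $l/k\in(0,1)$ as $1/(a_1-1/(a_2-\cdots))$ with all $a_i\ge2$, and put $d(l/k)=\sum(a_i-1)$. It is proved there that the solutions are the free orbits of the $k$-generating numbers under $\Z_{\ge0}\times\Z_2\times\Z_2$. The generating numbers correspond to sequences of fractions $l_j/k_j\in(0,1)$ with $\prod k_j=k$, and their largest Zeckendorf index is $\sum(2d(l_j/k_j)+1)$. By the formulas for the action, the element $(a,\epsilon_1,\epsilon_2)$, with $\epsilon_i\in\{0,1\}$, raises this index by $2a+\epsilon_1+\epsilon_2$.

It remains to check that $d(l/k)=|\gamma|+1$. This holds for $1/2$. If $k>2l$, lowering $a_1$ by one gives $l/(k-l)$. If $k<2l$, then $a_1=2$, and deleting it gives $(2l-k)/l$. Either operation lowers $d$ by one and performs one subtraction on the vector $(l,k-l)$.
\end{proof}

Let $\sG=\sR\sL=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. A word of the form $\sG\gamma\sG$ is called \emph{framed}. Its entries lie between $\|\gamma\|$ and $4\|\gamma\|$. Products and transposes of framed words are framed. For a framed word $b$ and a nonnegative vector $v$,
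\begin{equation}\label{mult}
\tfrac15\|b\|\,\|v\|\le\|bv\|\le\|b\|\,\|v\|.
\end{equation}
The \emph{cone} of $\gamma$ is $\gamma\R_{\ge0}^2$. Its angle is at least $\|\gamma\|^{-2}$, and distinct words of equal length have cones with disjoint interiors. This gives the following fact.

\begin{lemma}\label{cones}
Among the words of a given length and of norm $O(s^{-1/2})$, only $O(1)$ have cones that come within angle $O(s)$ of a given line through the origin.
\end{lemma}

\section{Estimates of $P(\tau)$}\label{Press}

The limit defining $P$ exists because $\|\gamma\gamma'\|\le\|\gamma\|\,\|\gamma'\|$. The function $P$ is finite, convex and nondecreasing. The words $\sL^n$ and $\sG^n$ show that $P(\tau)\ge\max(0,\tau\log\phi)$. For $\kappa>1/\log\phi$ put
\[
h(\kappa)=\inf_\tau\big(\kappa P(\tau)-\tau\big),\qquad\text{so that}\qquad
D(2\kappa\log\phi)=h(\kappa)-1.
\]
The function $h$ is finite, nondecreasing and concave, hence continuous.

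\begin{lemma}\label{num}
We have $h(1/0.432)>3/2$ and $\sum_{|\gamma|=n}\|\gamma\|^9\ll101.5^n$. Consequently $2.083<\theta_0\le\theta_1<2.228$.
\end{lemma}

\begin{proof}
Fix an integer $d\ge1$, write $\gamma\one=(a,b)^T$, and consider the sums $m_j(n)=\sum_{|\gamma|=n}a^{d-j}b^j$. By symmetry $m_j=m_{d-j}$. On passing from $n$ to $n+1$, the pair $(a,b)$ is replaced by $(a+b,b)$ and $(a,a+b)$. So the vector $(m_j)_{0\le j\le d/2}$ is multiplied by a positive matrix whose largest eigenvalue is $e^{P(d)}$. For $d=1,\dots,5$ these matrices are
\[
(3),\quad\begin{pmatrix}3&2\\2&2\end{pmatrix},\quad
\begin{pmatrix}3&6\\2&4\end{pmatrix},\quad
\begin{pmatrix}3&8&6\\2&5&3\\2&4&2\end{pmatrix},\quad
\begin{pmatrix}3&10&20\\2&6&10\\2&5&5\end{pmatrix}.
\]
Their largest eigenvalues are $3$, $(5+\sqrt{17})/2$, $7$, $(11+\sqrt{113})/2$ and $7+4\sqrt6$. To the nearest integer, the convex function $10^5\big(P(\tau)-0.432(\tau+\frac32)\big)$ therefore takes the values
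\[
1861,\quad566,\quad191,\quad494,\quad1326\qquad\text{at }\tau=1,2,3,4,5.
\]
Extend its chords over $[1,2]$, $[3,4]$, $[2,3]$ and $[4,5]$ to the intervals $[2,2.4]$, $[2.4,3]$, $[3,3.45]$ and $[3.45,4]$, respectively. By convexity the function exceeds $5$ on each of these intervals, and it exceeds $490$ outside $[2,4]$. Hence $h(1/0.432)>3/2$ and $\theta_1\le2\log\phi/0.432<2.228$.

For $d=9$, the matrix and a test vector are
\[
\begin{pmatrix}3&18&72&168&252\\2&10&36&84&126\\2&9&23&42&56\\2&9&18&22&21\\2&9&16&14&7\end{pmatrix}
\begin{pmatrix}1296\\661\\375\\243\\190\end{pmatrix}
=\begin{pmatrix}131490\\67054\\38012\\24627\\19273\end{pmatrix}.
\]
Each coordinate grows by a factor less than $101.5$, which proves the second assertion. Thus $P(9)/(2\log\phi)<4.8005$, and $\theta_0\ge10/4.8005>2.083$.
\end{proof}

\begin{lemma}\label{blocks}
Let $\kappa>1/\log\phi$ and $0<2\delta<h(\kappa)$. There is $\kappa'<\kappa$ such that, for all large $Q$, there is a set $\mathcal B$ of at least $Q^{2\delta}$ framed words with norms in $(Q/3,Q]$ and with a common length at most $\kappa'\log Q$.
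\end{lemma}

\begin{proof}
Choose $\kappa_0\in(1/\log\phi,\kappa)$ with $h(\kappa_0)>2\delta$, and a small $\eps>0$. Let $P_n(\tau)=\frac1n\log\sum_{|\gamma|=n}\|\gamma\|^\tau$. The convex functions $\kappa_0P_n(\tau)-\tau$ converge locally uniformly to a function that tends to $+\infty$ as $|\tau|\to\infty$. So for large $n$ they have minima at points $\tau_n$, and the minimum values tend to $h(\kappa_0)$.

Fix a large $n$, and give each word of length $n$ probability proportional to $\|\gamma\|^{\tau_n}$. Then $\E\log\|\gamma\|=nP_n'(\tau_n)=n/\kappa_0$, and the entropy is
\[
nP_n(\tau_n)-\tau_nn/\kappa_0>(h(\kappa_0)-\eps)\,n/\kappa_0.
\]
Put $j=\lfloor(1-\eps)\kappa_0n^{-1}\log Q\rfloor$. By the law of large numbers, at least $Q^{(1-\eps)(h(\kappa_0)-\eps)}$ sequences $(\gamma_1,\dots,\gamma_j)$ have $\prod\|\gamma_i\|=Q^{1-\eps+o(1)}$.

The norm of $\sG\gamma_1\sG\gamma_2\cdots\sG\gamma_j\sG$ is $e^{O(j)}\prod\|\gamma_i\|$, which lies in $[Q^{1-2\eps},Q]$ if $n$ is large enough. Appending $\sG$ multiplies the norm by a factor between $2$ and $3$. So $O(\eps\log Q)$ further factors $\sG$ bring it into $(Q/3,Q]$. Keep the words for which the number of added factors takes its most frequent value. Their length is $(\kappa_0+O(\eps+1/n))\log Q$, and the lemma follows.
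\end{proof}

\section{Upper bounds for the number of solutions}\label{Up}

\begin{proposition}\label{upper}
Let $\theta>2$ and $\eps>0$. Then $A(k,k^\theta)\le k^{D(\theta)+\eps}$ for almost all $k$.
\end{proposition}

\begin{proof}
Choose $\tau$ and $s>P(\tau)/(2\log\phi)$ with $\theta s-\tau-1<D(\theta)+\eps/4$. Then
\[
W=1+\sum_\gamma\|\gamma\|^\tau\phi^{-sz(\gamma)}<\infty.
\]
Hence there are $O(X^{\theta s-\tau}W^r)$ sequences $(\gamma_1,\dots,\gamma_r)$ with $\prod\|\gamma_j\|\in[X,2X]$ and $\prod\phi^{z(\gamma_j)}\ll X^\theta$.

Let $\Omega(k)$ count the prime factors of $k$ with multiplicity, and let $\eta>0$ be small. Since $\sum_{k\le X}(3/2)^{\Omega(k)}=X^{1+o(1)}$, almost all $k$ have $\Omega(k)\le\eta\log k$. In Lemma \ref{dict} we have $r\le\Omega(k)$. So the sum of $A(k,k^\theta)$ over these $k\in[X,2X]$ is
\[
\ll X^{\theta s-\tau}W^{\eta\log X}\log^2X\ll X^{1+D(\theta)+\eps/2}.
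\]
Now apply Markov's inequality.
\end{proof}

\begin{proposition}\label{values}
We have $V(N)\ll N^{0.48005}$.
\end{proposition}

\begin{proof}
Let $s=4.8005$. The numbers $x_\gamma=\|\gamma\|^9\phi^{-sz(\gamma)}$ are less than $1$ because $\|\gamma\|\le\phi^{z(\gamma)/2}$, and they are summable by Lemma \ref{num}. To each $k\ge2$ attach the multiset of words in the class of $m_F(k)$. Distinct $k$ get distinct multisets, so
\[
\sum_{k\ge2}k^9m_F(k)^{-s}\ll\prod_\gamma(1-x_\gamma)^{-1}<\infty.
\]
Therefore $V(N)\ll X+N^sX^{-9}$ for any $X\ge1$. Take $X=N^{s/10}$.
\end{proof}

\section{An equidistributing block}\label{Mix}

Let $g_1,g_2,\dots$ be independent copies of $\sG\gamma\gamma'\sG$, where $\gamma$ is uniform among the words of length $\ell$ and $\gamma'$ is independent and uniform in $\{I,\sL,\sR\}$. Then $\|g_i\|\le B$, where $B=100\phi^\ell$. Since $\phi^{4/3}<2$, we may fix $\ell$ once and for all so that $2^\ell\ge B^{4/3}$.

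Put $G_n=g_n\cdots g_1$. This word is framed, has length at most $(\ell+5)n$, and satisfies $\|G_n\|\le B^n$. Also $\|G_nx\|\ge4^n\|x\|$ for nonnegative $x$.

\begin{proposition}\label{mix}
Let $\rho$ be an irreducible unitary representation of $\SL_2(\Z)$ that factors through $\SL_2(\Z/r\Z)$, with $r$ minimal. Let $x,y$ be positive vectors with slopes in $[1/4,4]$, and let $t\in\R$. If $r>1$ or $|t|\ge1$, then
\[
\big\|\E\,(y^TG_nx)^{it}\rho(G_n)^{-1}\big\|_{\rm op}\ll r(2+|t|)e^{-cn}
\]
with absolute constants. If $r=1$ and $|t|\ge t_0>0$, the same holds with constants depending on $t_0$.
\end{proposition}

For nonzero nonnegative vectors $x,y$ and $\omega\in\SL_2(\Z/r\Z)$, put
\[
\nu_{n,t}(\omega)=\E\,(y^TG_nx)^{it}1_{G_n\equiv\omega},\qquad
a_n=\sup_{x,y}\Big\|\sum_\omega\nu_{n,t}(\omega)\rho(\omega)^{-1}\Big\|_{\rm op}.
\]

\begin{lemma}\label{real}
If $|t|\ge1$ and $n>\log|t|$, then $\sum_\omega|\nu_{2n,t}(\omega)|\ll r^6|t|^{-1/6}$.
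\end{lemma}

\begin{proof}
Write $G_{2n}=G'G_n$. The slopes $\xi$ of $G'^Ty$ and $\eta$ of $G_nx$ are independent and lie in $[1/4,4]$. We claim that each falls in a given interval of length $s\in[1/|t|,1]$ with probability $O(s^{2/3})$. Indeed, choose $j\le n$ with $B^{-2j}\asymp s$, and condition on all the factors $\gamma'$. The leftmost $j$ factors of $G_n$, or of $G'^T$, then form one of $2^{\ell j}\ge B^{4j/3}$ equally likely words of equal length. Lemma \ref{cones} gives the claim.

The number $y^TG_{2n}x$ is the product of $1+\xi\eta$, a function of $G'$ and a function of $G_n$. Split according to the residues of $G'$ and $G_n$. We obtain at most $r^6$ terms, each bounded by $\E|U(\xi)|$, where
\[
U(u)=\E\,\beta(G_n)(1+u\eta)^{it},\qquad|\beta|\le1.
\]
The function $\log(1+u\eta)-\log(1+u\eta')$ has a monotone derivative of size $\asymp|\eta-\eta'|$ on $[1/4,4]$. Let $\eta'$ be an independent copy of $\eta$. Integration by parts gives
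\[
\int_{1/4}^4\big(|U|^2+t^{-2}|U'|^2\big)\,du\ll\E\,(1+|t|\,|\eta-\eta'|)^{-1}\ll|t|^{-2/3}.
\]
Cut $[1/4,4]$ into intervals $I$ of length $\asymp1/|t|$. On each of them $\sup_I|U|^2\ll|t|\int_I(|U|^2+t^{-2}|U'|^2)$. Hence $\E|U(\xi)|^2\ll|t|^{-2/3}\cdot|t|\cdot|t|^{-2/3}=|t|^{-1/3}$.
\end{proof}

Selberg's theorem, in the form of property $(\tau)$ \cite[Ch.~4]{Lu}, states that $\|I+\rho(\sL)+\rho(\sR)\|_{\rm op}\le3-c$ for all $\rho$ as above with $r>1$, where $c>0$ is absolute. Therefore
\begin{equation}\label{selberg}
\|\E\,\rho(G_n)\|_{\rm op}\le e^{-cn}\qquad(r>1).
\end{equation}

\begin{lemma}\label{modular}
If $n\ge C\log r$, then $a_n\ll r^{-1/4}$.
\end{lemma}

\begin{proof}
Apply \eqref{selberg} to all nontrivial irreducible representations of $\SL_2(\Z/r\Z)$. Fourier inversion gives $|\nu_{n,t}(\omega)|\le\Pr(G_n\equiv\omega)\le2/|\SL_2(\Z/r\Z)|$. By Plancherel's formula, $a_n^2\dim\rho\le4$.

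We recall why $\dim\rho\gg r^{1/2}$. The representation is a tensor product over the prime powers $p^j$ exactly dividing $r$. The kernel of reduction from level $p^j$ to level $p^{j-1}$ is normally generated by $\sR^{p^{j-1}}$. By minimality of $r$, the operator $\rho(\sR)$ has an eigenvalue $\zeta$ of order $r$. Modulo $r$, the matrix $\sR$ is conjugate to $\sR^{a^2}$ for every unit $a$. So all the $\zeta^{a^2}$ are eigenvalues, and there are $\gg r^{1/2}$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mix}]
Put $T=r(2+|t|)$. Consider Lipschitz functions $f$ of $x=(s,1-s)^T$, $0\le s\le1$, with values in the space of $\rho$. Define
\[
\mathcal Pf(x)=\E\,\|g_1x\|^{it}\rho(g_1)^{-1}f\Big(\frac{g_1x}{\|g_1x\|}\Big),\qquad
\|f\|_*=\max\Big(\|f\|_\infty,\frac{\Lip f}{12T}\Big).
\]
The power $\mathcal P^n$ is given by the same formula with $G_n$ in place of $g_1$. In the coordinate $s$, the projective action of $G_n$ has derivative $\|G_nx\|^{-2}\le4^{-n}$, and $\log\|G_nx\|$ is $3$-Lipschitz. Hence
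\begin{equation}\label{LY}
\Lip(\mathcal P^nf)\le3|t|\,\|f\|_\infty+4^{-n}\Lip f,
\end{equation}
and in particular $\|\mathcal P\|_*\le1$.

In $G_{2n}=G'G_n$, condition on $G'$. The argument of $f$ is then fixed up to $4^{-n}$, and $\|G'G_nx\|=(G'^T\one)^TG_nx$. So $\|\mathcal P^{2n}f\|_\infty\le a_n\|f\|_\infty+4^{-n}\Lip f$. Together with \eqref{LY} this gives
\begin{equation}\label{three}
\|\mathcal P^{3n}\|_*\le a_n+12T4^{-n}.
\end{equation}
Let $T_0$ be a large absolute constant. There are three cases.

\emph{Case 1: $T\ge T_0$.} Use Lemma \ref{real} if $|t|\ge r^{40}$, and Lemma \ref{modular} otherwise. For $n=2\lceil C\log T\rceil$, the right side of \eqref{three} is at most $T^{-1/400}$. By iteration, $\|\mathcal P^n\|_*\le Te^{-cn}$ for all $n$.

\emph{Case 2: $T<T_0$, $r>1$, and $|t|$ is below a small absolute constant.} Normalizing $\|x\|=\|y\|=1$ in the definition of $a_n$, we get $a_n\le e^{-cn}+O(n|t|)$ from \eqref{selberg}. So the right side of \eqref{three} is at most $3/4$ for a suitable fixed $n$.

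\emph{Case 3: $T<T_0$ and $|t|\ge t_0$.} Let $j=\lceil C/t_0\rceil$. By Lemma \ref{real}, $\sum_\omega|\nu_{n,jt}(\omega)|\le1/2$ for all large even $n$. Any random complex number $\zeta$ of modulus one satisfies $1-|\E\zeta^j|\le j^2(1-|\E\zeta|)$. Applying this conditionally on each residue $\omega$, we obtain $a_n\le1-1/(2j^2)$. So the right side of \eqref{three} is at most $1-1/(4j^2)$ for some $n$ depending only on $t_0$.

In all cases $\|\mathcal P^n\|_*\ll Te^{-cn}$ with the stated uniformity. Apply this to $f(x)=(y^Tx)^{it}v$ with $v$ a unit vector, for which $\|f\|_*=1$.
\end{proof}

\section{A mean square estimate}\label{Mean}

Fix $3/4<\delta\le1$ and an integer $m\ge10$. Let $N$ be large, let $1\le H\le N^{1/10}$, and put $Q=(N/H)^{1/(2m)}$. Let $\mathcal B$ be a set of at least $Q^{2\delta}$ framed words of a common length, with norms in $(Q/3,Q]$.

Let $b_{m+1}=g$ be a fixed framed word with $\|g\|\asymp H$, and let the other terms of $b_1,\dots,b_{2m+1}$ be independent and uniform in $\mathcal B$. Put
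\[
Z=\|b_1\cdots b_{2m+1}\|,\qquad S(\alpha)=\E\,e(\alpha Z).
\]
Let $R,K\ge1$ be powers of $2$ with $RK\le2\sqrt N$. Denote by $\mathfrak M(R,K)$ the set of $\alpha\in\R/\Z$ of the form
\[
\alpha=\frac ar+\beta,\qquad(a,r)=1,\quad R\le r<2R,\quad K\le1+N|\beta|<2K.
\]
By Dirichlet's theorem these sets cover $\R/\Z$. Put $\Lambda=Q$ if $RK\le N^{1/10}$, and $\Lambda=QH$ otherwise. We write $x\lesssim y$ for $x\ll\Lambda^Cy$. Here the implied constant may depend on $m$ and $\delta$, but \emph{the exponent $C$ is absolute}.

\begin{proposition}\label{L2}
We have $\displaystyle N\int_{\mathfrak M(R,K)}|S(\alpha)|^2\,d\alpha\lesssim(RK)^{3-4\delta}$.
\end{proposition}

Give $g$ the \emph{size} $H$ and every other factor the size $Q$. A \emph{run} is a set of consecutive factors, and its size is the product of their sizes. By \eqref{mult}, the product over a run of size $\Delta$ has norm $\asymp\Delta$. Its possible values all have the same length, and
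\begin{equation}\label{atom}
\text{each value has probability}\ \lesssim\Delta^{-2\delta},
\end{equation}
provided that the run avoids $g$ when $\Lambda=Q$.

The \emph{tail} $b_{J+1},\dots,b_{2m+1}$ is the shortest terminal run, possibly empty, whose size $X$ is at least $R^{3/2}K$. The remaining factors form the \emph{head}. Put
\[
u=b_{J+1}\cdots b_{2m+1}\one,\qquad w=(b_1\cdots b_J)^T\one.
\]
These vectors are independent and primitive, $Z=w\cdot u$, and
\begin{equation}\label{sizes}
|u|\asymp X\le\Lambda R^{3/2}K,\qquad|w|\asymp\frac NX\ge\frac{R^{1/2}K}{4\Lambda}.
\end{equation}
If $RK\le N^{1/10}$, every run to which we apply \eqref{atom} lies inside an initial or terminal run of size at most $Q^2N^{1/4}<Q^m$. So it does avoid $g$.

\begin{lemma}\label{contract}
Let $A$ be the product over a run of size $\Delta$, which avoids $g$ if $\Lambda=Q$. For any fixed nonzero $v\in\R^2$,
\[
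\E\,|A^{-1}v|^{-1}\lesssim\Delta^{-1/2}|v|^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the angle between the lines spanned by $v$ and by the first column of $A$. One coordinate of $A^{-1}v$ is the determinant of these two vectors. Also $|A^{-1}v|\ge|v|/\|A\|$. Hence $|A^{-1}v|\gg\Delta|v|\max(\vartheta,\Delta^{-2})$.

For $\Delta^{-2}\le s\le1$, take the longest initial part of the run with size at most $s^{-1/2}$. Its size is at least $s^{-1/2}/\Lambda$, and its cone contains the first column of $A$. By Lemma \ref{cones} and \eqref{atom}, $\Pr(\vartheta\le s)\lesssim s^\delta$. Summing over dyadic $s$ gives $\E|A^{-1}v|^{-1}\lesssim\Delta^{1-2\delta}|v|^{-1}$.
\end{proof}

\begin{lemma}\label{drift}
Let $R\le r<2R$, and let $\lambda(w)$ be the length of a shortest nonzero vector of the lattice $\{v\in\Z^2\mid v\cdot w\equiv0\bmod r\}$. Then $\E\big(\sqrt r/\lambda(w)\big)\lesssim1$.
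\end{lemma}

\begin{proof}
We may assume $r\ge3$. Let $\mathcal L_j$ be the lattice defined in the same way by $(b_1\cdots b_j)^T\one$, and let $v_j$ be a shortest nonzero vector in it. Put $A_j=b_{j+1}\cdots b_J$. Then $\mathcal L_j=A_j\mathcal L_J$ has covolume $r$, and $v_j$ is independent of $A_j$. Let $j_0$ be the largest $j<J$ for which the run $b_{j+1},\dots,b_J$ has size at least $R$. If there is no such $j$, put $j_0=0$.

Suppose that $|v_J|<\sqrt r/\Lambda^2$. Let $j\in[j_0,J)$ be the largest index with $|A_jv_J|\ge\sqrt r/\Lambda^2$, or let $j=j_0$ if there is none. In both cases $|A_jv_J|\ll\Lambda|A_{j+1}v_J|\le\sqrt r/\Lambda$. So $A_jv_J$ is a primitive vector of $\mathcal L_j$ shorter than $\sqrt r$, and therefore equals $\pm v_j$. It follows that we always have
\[
\frac{\sqrt r}{|v_J|}\le\Lambda^2+\Lambda^2\sum_{j_0<j<J}\frac{|v_j|}{|A_j^{-1}v_j|}+\frac{\sqrt r}{|A_{j_0}^{-1}v_{j_0}|}.
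\]
By Lemma \ref{contract}, each term of the sum has expectation $\lesssim1$. So does the last term if its run has size at least $R$, because $|v_{j_0}|\ge1$. Otherwise $j_0=0$ and $v_0=\pm(1,-1)^T$. Then $|A_0^{-1}v_0|=|w|\gtrsim\sqrt r$ by \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
Write $\mathfrak M=\mathfrak M(R,K)$ and $\mathcal I=\int_{\mathfrak M}|S|^2$.

\emph{Step 1: removing the tail.} We have $\mathcal I=\E\,U(u)$, where
\[
U(v)=\int_{\mathfrak M}\overline{S(\alpha)}\;\E\,e(\alpha w\cdot v)\,d\alpha.
\]
Choose a nonnegative Schwartz function $\varpi$ on $\R^2$, with Fourier transform supported in the unit disc, which is at least $1$ on a fixed disc containing all values of $u/X$. By Cauchy's inequality and \eqref{atom},
\[
\mathcal I^2\lesssim X^{-2\delta}\sum_{v\in\Z^2}\varpi(v/X)|U(v)|^2.
\]
Expand the square, apply Poisson summation, and use $2|S(\alpha)S(\alpha')|\le|S(\alpha)|^2+|S(\alpha')|^2$. With $w'$ an independent copy of $w$, this gives
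\begin{equation}\label{schur}
\mathcal I\lesssim X^{2-2\delta}\sup_{\alpha\in\mathfrak M}\int_{\mathfrak M}
\Pr\big(\operatorname{dist}(\alpha w-\alpha'w',\Z^2)\le1/X\big)\,d\alpha'.
\end{equation}

\emph{Step 2: one rational point.} Fix $\alpha=a/r+\beta$ and $w$, and put $\xi=aw/r$. Suppose that $\alpha'=a'/r'+\beta'$ and $w'$ satisfy the condition in \eqref{schur}. Then some $\xi'\in a'w'/r'+\Z^2$ satisfies
\begin{equation}\label{close}
\beta'w'=\beta w+\xi-\xi'+O(1/X).
\end{equation}
The point $\xi'$ has exact denominator $r'\in[R,2R)$, and $|\xi-\xi'|\ll K/X\le R^{-3/2}$. Let $\mathcal N(w)$ be the number of rational points with these two properties. We bound the contribution of one such point $\xi'$.

Given $w'$, the point $\xi'$ determines $a'/r'$ modulo $1$, and \eqref{close} confines $\beta'$ to an interval of length $O(1/N)$. Moreover, $w'$ must satisfy two conditions.
\begin{enumerate}
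\item[(i)] It makes an angle $O(1/K)$ with a fixed line. For $K\ge2$ this follows from \eqref{close}, since $|\beta'w'|\gg K/X$. For $K=1$ it is vacuous.
\item[(ii)] Modulo $r'$, it is a unit multiple of the fixed vector $r'\xi'$.
\end{enumerate}

In the head, take the longest terminal run of size at most $\sqrt K/\Lambda^2$ and the longest initial run of size at most $\sqrt R/\Lambda^2$. If a bound is less than $1$, take the empty run. By \eqref{sizes} the two runs are disjoint, and their sizes are at least $\sqrt K/\Lambda^3$ and $\sqrt R/\Lambda^3$.

The vector $w'$ lies in the cone of the transposed product over the terminal run. So (i) leaves $O(1)$ values for this product, by Lemma \ref{cones}.

Now fix all factors outside the initial run, and let $A$ be the product over that run. Condition (ii) determines $A^T\one$ modulo $r'$ up to a unit. The determinant of two admissible vectors is divisible by $r'$ and has absolute value less than $R$, so it vanishes. The vectors are primitive and positive, hence equal. Thus $A$ is determined.

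By \eqref{atom}, conditions (i) and (ii) hold together with probability $\lesssim(RK)^{-\delta}$. So the integral in \eqref{schur} is $\lesssim N^{-1}(RK)^{-\delta}\,\E\,\mathcal N(w)$.

\emph{Step 3: the number of rational points.} The lattice of Lemma \ref{drift} has a basis $e_1,e_2$ with $|e_1|=\lambda(w)\ll\sqrt r$ and $|e_2|\asymp r/\lambda(w)$. The numbers $j_i=e_i\cdot r'(\xi'-\xi)$ are integers, and $|j_i|\ll|e_i|R^{-1/2}$.

The pair $(j_1,j_2)$ determines $r'\xi'-r'\xi$, hence $r'\xi$ modulo $\Z^2$. Since $\xi$ has exact denominator $r\ge R$, this determines $r'\in[R,2R)$, and then $\xi'$. Thus $\mathcal N(w)\ll\sqrt r/\lambda(w)$, and $\E\,\mathcal N(w)\lesssim1$ by Lemma \ref{drift}. Altogether,
\[
N\mathcal I\lesssim(R^{3/2}K)^{2-2\delta}(RK)^{-\delta}=R^{3-4\delta}K^{2-3\delta}\le(RK)^{3-4\delta}.\qedhere
\]
\end{proof}

\section{Small solutions of the equation $F(n)=k$}\label{Min}

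The main result of this section supplies all the remaining lower bounds.

\begin{theorem}\label{main}
Let $\kappa>1/\log\phi$ satisfy $h(\kappa)>3/2$, and let $\eps>0$. For almost all $k$ there are at least $k^{h(\kappa)-1-\eps}$ words $\gamma$ with $\|\gamma\|=k$ and $|\gamma|\le\kappa\log k$.
\end{theorem}

\begin{proof}
It suffices to treat $k\in[N,2N]$ with $N$ large.

\emph{Step 1: parameters.} Choose $\delta$ with $\max(3/2,h(\kappa)-\eps/4)<2\delta<h(\kappa)$, and take $\kappa'$ from Lemma \ref{blocks}. We have $\delta\le1$, since at most $Q^2$ words have norm at most $Q$. Put $c_1=(4\delta-3)/2$, and let $C_1$ be the exponent of $\Lambda$ in Proposition \ref{L2}.

Let $n=\lfloor\eta\log N\rfloor$, where $\eta>0$ is so small that
\[
(\ell+5)\eta<\kappa-\kappa',\qquad
\eta\log B\le\min\Big(\frac1{10},\frac\eps8,\frac{c_1}{10C_1}\Big).
\]
Let $g=G_n$ be the random word of Section \ref{Mix}. Choose a power of two $H\le B^n$ which maximizes $p_0=\Pr(H\le\|g\|<2H)$. Then $p_0\gg1/\log N$.

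Next put $Y=N^{c_2}$, where $c_2>0$ is sufficiently small in terms of $\eta$. Finally, choose $m$ so large that $Q=(N/H)^{1/(2m)}$ satisfies $Q^{C_1}\le Y^{c_1/2}$. From now on, implied constants may depend on all these parameters.

Take $\mathcal B$ from Lemma \ref{blocks} and form $\gamma=b_1\cdots b_{2m+1}$ as in Section \ref{Mean}, with $b_{m+1}=g$ independent of the other factors. Then $|\gamma|\le\kappa\log N$ and $Z=\|\gamma\|\asymp N\|g\|/H$. The word $\gamma$ determines all its factors, so each word occurs with probability at most $(N/H)^{-2\delta}\le N^{-h(\kappa)+\eps/2}$. It is therefore enough to prove
\begin{equation}\label{goal}
\Pr(Z=k)\gg\frac1{N\log^2N}
\end{equation}
for all but $O(N^{1-c})$ integers $k\in[N,2N]$.

Fix a smooth even function $\psi$ with integral $1$, positive on $(-1,1)$ and zero elsewhere. Put
\[
\mathcal K(j)=\frac YN\,\psi\Big(\frac{Yj}N\Big)\sum_{r\le Y}c_r(j),\qquad M(k)=\E\,\mathcal K(Z-k).
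\]

\emph{Step 2: $M(k)$ approximates $\Pr(Z=k)$.} For $k\in[N,2N]$, both quantities involve only outcomes with $Z\asymp N$. So neither changes if we insert the indicator of the event $H/C\le\|g\|\le CH$, with $C$ large. Let $S(\alpha)$ be $\E\,e(\alpha Z)$ with this indicator inserted. Apply Cauchy's inequality in $g$ and Proposition \ref{L2}. Since $H^{C_1}\le(RK)^{c_1}$ when $RK>N^{1/10}$, we obtain
\[
N\int_{\mathfrak M(R,K)}|S|^2\ll Y^{c_1/2}(RK)^{-c_1}.
\]
By Poisson summation,
\[
\widehat{\mathcal K}(\alpha)=\sum_{r\le Y}\ \sum_{a\in\Z,\ (a,r)=1}\widehat\psi\Big(\frac NY\Big(\alpha-\frac ar\Big)\Big).
\]
The fractions here are $Y^{-2}$-separated, and $N/Y^3\ge\sqrt N$. Hence $|1-\widehat{\mathcal K}|\ll\min(1,RK/Y)$ on $\mathfrak M(R,K)$. Parseval's identity now gives
\begin{equation}\label{var}
\sum_{N\le k\le2N}|\Pr(Z=k)-M(k)|^2\le\int_0^1|S|^2|1-\widehat{\mathcal K}|^2\ll\frac{\log^2N}{NY^{c_1/2}}.
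\end{equation}
So \eqref{goal} will follow once we show that $M(k)\gg1/(N\log^2N)$ for every $k\in[N,2N]$.

\emph{Step 3: the arithmetic factor.} Condition on all factors except $g$. Then $Z=y^Tgx$, where $x,y$ are primitive vectors with slopes in $[1/4,4]$. If $\omega$ is uniform in $\SL_2(\Z/r\Z)$, then $\omega x$ is uniform among the $J_2(r)=r^2\prod_{p\mid r}(1-p^{-2})$ primitive vectors modulo $r$. By M\"obius inversion, the mean of $c_r(y^T\omega x-k)$ is $\mu(r)c_r(k)/J_2(r)$.

This function of $\omega$ is bounded by $r$, and the group has at most $r^3$ elements. Expanding it in irreducible representations and applying Proposition \ref{mix}, we get
\[
\E\,Z^{it}c_r(Z-k)=\frac{\mu(r)c_r(k)}{J_2(r)}\,\E\,Z^{it}+O\big(r^5(2+|t|)e^{-cn}\big).
\]
By Mellin inversion, $\psi(Y(Z-k)/N)=\int q_k(t)Z^{it}\,dt$ with $|q_k(t)|\ll Y^{-1}(1+|t|/Y)^{-4}$. Therefore
\begin{equation}\label{Mk}
M(k)=\Big(\sum_{r\le Y}\frac{\mu(r)c_r(k)}{J_2(r)}\Big)\cdot\frac YN\,\E\,\psi\Big(\frac{Y(Z-k)}N\Big)+O\Big(\frac{Y^8e^{-cn}}N\Big).
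\end{equation}
The constant $c$ here is absolute, so the error is $O(N^{-1-c_2})$ by the choice of $c_2$. The sum over all $r\ge1$ has the Euler product $\zeta(2)\varphi(k)/k$. Since $|c_r(k)|\le(r,k)$, the terms with $r>Y$ contribute $O(N^{o(1)}/Y)$. So the first factor in \eqref{Mk} is $\gg1/\log N$.

\emph{Step 4: the real factor.} Consider the probability density
\[
p(s)=10Y\,\E\,\psi\big(10Y(\log Z-s)\big).
\]
The second factor in \eqref{Mk} is $\gg p(\log k)/N$. Recall that $\log Z=\log N+\log(\|g\|/H)+O(1)$. By the choice of $H$, the integral of $p$ over any unit interval is $O(p_0)$, and $p(s_1)\gg p_0$ at some point $s_1=\log N+O(1)$.

Let $t_0\le1/2$ be a small positive constant, and let $\tilde p$ be the part of the Fourier integral of $p$ with frequencies $|t|\le t_0$. Proposition \ref{mix} with $r=1$, applied separately for $|t|\ge1$ and for $t_0\le|t|\le1$, gives
\[
\|p-\tilde p\|_\infty\ll_{t_0}Y^2e^{-cn}+e^{-c(t_0)n}=o(p_0).
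\]
By Bernstein's inequality, $\|\tilde p'\|_\infty\le t_0\|\tilde p\|_\infty$. The bound on integrals over unit intervals then gives $\|\tilde p\|_\infty\ll p_0$ for large $N$, with a constant independent of $t_0$. Hence
\[
p(\log k)\ge p(s_1)-O(t_0p_0)-o(p_0)\gg p_0\gg1/\log N
\]
if $t_0$ is small enough. Thus $M(k)\gg1/(N\log^2N)$, and \eqref{var} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\theta>\theta_1$. Choose $\theta'\in(\theta_1,\theta)$ with $D(\theta')>D(\theta)-\eps/2$, and apply Theorem \ref{main} with $\kappa=\theta'/(2\log\phi)$. For almost all $k$ it gives at least $k^{D(\theta)-\eps}$ words of norm $k$ and length at most $\kappa\log k$. By Lemma \ref{dict}, they yield distinct solutions $n\ll k^{\theta'}$ of $F(n)=k$. With Proposition \ref{upper}, this proves Theorem \ref{B} and the upper bound in Theorem \ref{A}.

If $2<\theta<\theta_0$, then $D(\theta)<0$. So Proposition \ref{upper} gives $A(k,k^\theta)=0$ for almost all $k$. The numerical bounds are in Lemma \ref{num}.
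\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{A} and Proposition \ref{values}. Theorem \ref{main} applies with $\kappa=1/0.432<2.315$, and $\log1.54<0.432$. This gives the upper bound in (b) and the first assertion of (c).

By Lemma \ref{num}, only $O(101.5^nX^{-9})$ words have length at most $n$ and norm at least $X$. The lower bound in (b) follows because $2.164\log101.5<10$. The second assertion of (c) follows on taking $X=101.5^{n/10}\le1.5873^n$.
\end{proof}

The exponent $\theta_0$ is the point at which there are as many short words as integers to be represented. This suggests the following analogue of Hensley's conjecture \cite{He} on alphabets of dimension greater than $1/2$.

\begin{conjecture}\label{conj}
Theorem \ref{B} holds for every $\theta>\theta_0$. In particular, $\log m_F(k)/\log k$ tends to $\theta_0$ along a set of density one.
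\end{conjecture}

\section{How often can $F$ take the same value}\label{Mode}

In this section we prove Theorem \ref{C}. We have $P(0)=\log2<2\log\phi<\log3=P(1)$, so $\tau_*$ is well defined and lies in $(0,1)$. On this interval $P$ lies below its chord over $[0,1]$ and above the extension of its chord over $[1,2]$. Hence $0.664<\tau_*<0.676$, which gives the stated bounds for $\sigma$.

Since $\sum_\gamma\phi^{-z(\gamma)}=\phi^{-3}/(1-2\phi^{-2})=1$, we may choose independent words $\gamma_1,\gamma_2,\dots$ with law $\phi^{-z(\gamma)}$. Put
\[
k_j=\|\gamma_j\|,\qquad\pi_k=\Pr(k_1=k),\qquad z_r=z(\gamma_1)+\dots+z(\gamma_r).
\]

\begin{lemma}\label{tail}
We have $\E\,k_1^\tau<\infty$ for $\tau<\tau_*$. For each $\eps>0$ and almost all $k$, we have $\pi_k\ge k^{-1-\tau_*-\eps}$.
\end{lemma}

\begin{proof}
The first claim holds because $P(\tau)<2\log\phi$. Let $1/\kappa$ be the right derivative of $P$ at $\tau_*$. It is positive and at most $P(2)-P(1)<0.432$. So $h(\kappa)>3/2$ by Lemma \ref{num}. By convexity, $h(\kappa)=2\kappa\log\phi-\tau_*$. For almost all $k$, Theorem \ref{main} gives
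\[
\pi_k\gg k^{h(\kappa)-1-\eps/2}\phi^{-2\kappa\log k}=k^{-1-\tau_*-\eps/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $L\asymp\log N$ be the largest index with $f_L\le N$. For any set $\mathcal S$ of integers $\ge2$, Lemma \ref{dict} gives
\begin{equation}\label{transfer}
\sum_{k\in\mathcal S}A(k,N)\le\sum_{z\le L}(2L-2z+1)\,\phi^z\sum_{r\le L}\Pr(z_r=z,\ k_1\cdots k_r\in\mathcal S).
\end{equation}
For fixed $z$ the events in the inner sum are disjoint, and $\sum_{z\le L}(2L-2z+1)\phi^z\ll N$. Fix a small $\eps>0$.

\emph{Most values lie in a small set.} Let $\mathcal V$ be the set of products $ab$, where $a\le N$ has no prime factor above $L^\sigma$ and $\log b\le L^{\sigma+\eps/2}$. Then $\log|\mathcal V|\ll L^{\sigma+\eps/2}$. For every $\tau<\tau_*$, Lemma \ref{tail} gives
\[
\E\sum_{j\le L,\ k_j>L^\sigma}\log k_j\ll L^{1-\sigma\tau}.
\]
Since $1-\sigma\tau_*=\sigma$, this sum is at most $L^{\sigma+\eps/2}$ with probability $1-o(1)$. In that event, every product $k_1\cdots k_r\le N$ with $r\le L$ belongs to $\mathcal V$.

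Apply \eqref{transfer} with $\mathcal S=[2,N]\setminus\mathcal V$. Since $F(n)\le N$ for $n\le N$, we find that $F(n)\in\mathcal V$ for all but $o(N)$ of these $n$. This proves the last assertion of the theorem, and it also gives $\max_kA(k,N)\gg N/|\mathcal V|$.

\emph{No value is more frequent.} Apply \eqref{transfer} with $\mathcal S=\{k\}$, $k\ge2$. The terms with $z\le L/2$ contribute $O(L\sqrt N)$. The variable $z(\gamma_1)$ has an exponential moment. So for a small $c_0>0$, the terms with $z>L/2$ and $r\le c_0L$ contribute $O(Ne^{-cL})$.

Let $c_0L<r\le L$. Replace the number of factors by an independent Poisson variable with mean $r$, which equals $r$ with probability $\gg r^{-1/2}$. The numbers $\nu_j$ of factors equal to $j$ then become independent Poisson variables with means $r\pi_j$. Hence
\[
\Pr(k_1\cdots k_r=k)\ll\sqrt r\;\Pr\Big(\prod_{j\ge2}j^{\nu_j}=k\Big).
\]
Condition on the $\nu_j$ with $j$ composite. The equation then allows at most one value of $\nu_p$ for each prime $p$.

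By Lemma \ref{tail}, at least $L^{\sigma-2\eps}$ primes $p\le L^{\sigma-\eps}$ satisfy $r\pi_p\ge1$. Here we use the power saving in the exceptional set. A Poisson variable with mean at least $1$ takes no value with probability above $1/2$. So the last probability is at most $2^{-L^{\sigma-2\eps}}$, and
\[
A(k,N)\ll N\exp(-L^{\sigma-3\eps})
\]
uniformly in $k\ge2$. Finally, $A(1,N)\ll L$, because $F(n)=1$ only for $n=f_i-1$ \cite{W}.
\end{proof}

\end{document}
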